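\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\A{{\mathbb A}}
\def\C{{\mathbb C}}
\def\D{{\mathbb D}}
\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\O{{\mathcal O}}
\def\X{{\mathcal X}}
\def\g{{\mathfrak g}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Bun}{Bun}

\title{Smooth limits of complete intersections with intermediate cohomology}
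\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A smooth limit of complete intersections is the special fiber of a smooth projective family whose other fibers are complete intersections. We show that, over the complex numbers, the intermediate cohomology of such a limit need not vanish. For each $2\leq n\leq 12$, we construct an $n$-dimensional smooth limit $X_0$ with $\bigoplus_k H^i(X_0,\O(k))\neq 0$ for every $0<i<n$, at which some $h^0(\O(k))$ jumps. For $n\geq 3$, the Cox ring of $X_0$ is factorial of depth two. The examples come from a Hitchin system of type $E_8$ on the projective line. Its theta divisor is nonsingular in codimension $12$, and the complement of this divisor is an affine space.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s1}

A smooth limit of complete intersections is a nonsingular projective variety that becomes a complete intersection after an arbitrarily small deformation. More precisely, it is the fiber $X_0$ of a smooth polarized family $(\X,\O(1))\to(0\in\D)$ over a smooth curve, where $(X_t,\O(1))$ is a complete intersection in a projective space for $t\neq 0$. We work over $\C$. The limit is diffeomorphic to a complete intersection, and it has the same Hodge numbers and Hilbert polynomial. It need not be a complete intersection. The basic examples are due to Mori \cite{Mo75}.

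\begin{theorem}[Mori]\label{mori}
Let $n\geq 3$ and $a,b\geq 2$, and let $f,g$ be general forms of degrees $ab$ and $b$ in $n+2$ variables. Near $t=0$, the equations $y^a=f$ and $ty=g$ in $\P(1^{n+2},b)$ define a smooth family. Its general fiber is a hypersurface of degree $ab$, and its special fiber is not a hypersurface.
\end{theorem}

Mori asked whether smooth limits of hypersurfaces of prime degree and dimension at least $3$ are hypersurfaces. Ottem and Schreieder \cite{OS20} proved this for quintics and for septic threefolds; see \cite{CL19} for a related structure theorem. In lower dimensions there are further limits, such as Horikawa's limits of quintic surfaces \cite{Ho75}, the limits of plane curves in \cite{DS}, and the recent limits of surfaces of type $(3,7)$ in $\P^4$ \cite[Thm.~6.15]{DLT}. A question of Peskine and Koll\'ar asks whether a smooth limit inside $\P^3$ of complete intersection curves is a complete intersection, or equivalently, whether it is arithmetically Cohen--Macaulay \cite{EH99,Ku12}. The answer is negative in positive characteristic \cite{MK91}.

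Both problems concern the graded ring of the limit, and a first difficulty is to control its Hilbert function. On a complete intersection of dimension $n$, we have $H^i(\O(k))=0$ for all $k$ and all $0<i<n$. The same holds on Mori's limits, since they are weighted complete intersections. On an arbitrary limit with $K_{X_0}=\O(\kappa)$, Kodaira vanishing and Hodge theory give this only for $k\leq 0$ and $k\geq\kappa$. This leaves the following question.

\begin{question}\label{question}
Let $X_0$ be a smooth limit of complex complete intersections of dimension $n\geq 2$. Is $H^i(X_0,\O(k))=0$ for all $k$ and all $0<i<n$? Is $h^0(X_t,\O(k))$ at least independent of $t$?
\end{question}

These groups are intrinsic to $(X_0,\O(1))$, so a counterexample cannot be produced by changing the embedding of a known limit. We know of no counterexample in the literature. We prove that both answers are negative.

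\begin{theorem}[Theorem \ref{main}]\label{introthm1}
For each $2\leq n\leq 12$ there is a smooth family $\X\subset\P^N\times\D$ of $n$-dimensional varieties, with $X_t$ a complete intersection for $t\neq 0$, such that:
\begin{itemize}
\item[(1)] for every $0<i<n$, we have $H^i(X_0,\O(k))\neq 0$ for some $k$;
\item[(2)] $h^0(X_0,\O(k))>h^0(X_t,\O(k))$ for some $k$ and all $t\neq 0$.
\end{itemize}
\end{theorem}

\begin{corollary}[Corollary \ref{cox}]\label{introcor}
For $3\leq n\leq 12$, the Cox ring of $X_0$ is factorial of dimension $n+1$ and depth $2$. In particular, it is not Cohen--Macaulay, and $X_0$ is not a weighted complete intersection.
\end{corollary}

The proof has two parts. In Sections \ref{s2} and \ref{s3}, we start with a variety $Q$, projective over an affine base, and a relatively ample divisor $\Theta$ whose complement is an affine space. This affine space degenerates to the cone over $\Theta$. It is the construction of Pinkham \cite{Pi78} that produces rational homology disk smoothings from divisors with acyclic complement \cite[Thm.~8.1]{SSW08}. We use the total space as a key variety in the manner of Corti and Reid \cite{CR02}, with a grading in which the deformation parameter has degree zero. The result is a smooth limit of complete intersections, provided that the singular loci have large codimension. Theorem \ref{transfer} shows that the cohomology of $\O_Q$ survives on this limit.

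It remains to find a pair for which $\O_Q$ has intermediate cohomology and $\Theta$ has very few singularities. This is done in Sections \ref{s4} and \ref{s5}.

\begin{theorem}[Theorem \ref{higgs}]\label{introthm2}
There is a normal variety $Q$ with a $\C^*$-action, projective over an affine space, and an invariant relatively ample divisor $\Theta$, with the following properties. The complement $Q\setminus\Theta$ is an affine space with positive weights. Both $Q$ and $\Theta$ are nonsingular on an open set $Q^\circ$ whose complement has codimension at least $14$, and $H^i(Q^\circ,\O)\neq 0$ for $1\leq i\leq 12$.
\end{theorem}

The variety $Q$ parametrizes Higgs bundles on $\P^1$, and its cohomology comes from the abelian varieties in the Hitchin fibration. The description of the complement of a theta divisor by matrix polynomials goes back to Mumford \cite{Mu84} and Beauville \cite{Be90}. Hitchin systems on $\P^1$ with a $\C^*$-action of the kind we use are studied for general groups in \cite{BBMY}. Bundles on $\P^1$ also appear, in a different way, in Kumar's approach to the Peskine--Koll\'ar question \cite{Ku12}. We take the group $E_8$ because its theta divisor has a small singular locus (Lemma \ref{fourteen}).

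Our examples have large codimension. They do not answer Mori's question for hypersurfaces or the Peskine--Koll\'ar question in $\P^3$. We also do not settle Question \ref{question} for $n\geq 13$.

\section{Basics on completions of affine space}\label{s2}

\begin{definition}\label{completion}
A \emph{completion} of $\A^s$ is a pair $(Q,\Theta)$ such that:
\begin{itemize}
\item $Q$ is a normal variety with a $\C^*$-action and a projective morphism $h\colon Q\to B$ to an affine variety;
\item $\Theta$ is an invariant, effective and $h$-ample Cartier divisor;
\item $U=Q\setminus\Theta$ is isomorphic to $\A^s$, and the action grades $\O(U)$ as a polynomial ring in variables of positive weight.
\end{itemize}
It is \emph{$n$-regular} if $\dim h(Q)\leq s-n-1$, and there is an invariant open set $Q^\circ\supset U$ such that $Q^\circ$ and the scheme $\Theta\cap Q^\circ$ are nonsingular, and $Q\setminus Q^\circ$ has codimension at least $n+2$. We regard $Q^\circ$ as part of the data.
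\end{definition}

Fix an $n$-regular completion. We view $H^0(Q,\O(m\Theta))$ as a graded subspace of $\O(U)$, and define
$$R=\bigoplus_{m\geq 0}H^0(Q,\O(m\Theta))\,t^m\subset\O(U)[t],\qquad K=\spec R.$$
The ring $R$ is a finitely generated domain, because $\Theta$ is $h$-ample. It has two gradings: the \emph{level} $m$, and the \emph{weight} inherited from $\O(U)$, for which $t$ has weight $0$. The part of weight $0$ is $\C[t]$, and $R[t^{-1}]=\O(U)[t^{\pm1}]$. Thus $\dim K=s+1$, and the fiber $K_t$ of $t\colon K\to\A^1$ is the graded affine space $U$ for $t\neq 0$.

\begin{example}
Let $Q=\{tu=q(y)\}\subset\P^{s+1}$ be a nonsingular quadric and $\Theta=\{t=0\}$, where $t,y_j,u$ have weights $0,1,2$. This completion is $n$-regular for $n\leq s-2$, and $R=\C[t,y,u]/(tu-q(y))$. We recover the equation $ty=g$ of Theorem \ref{mori} for $b=2$.
\end{example}

Let $V=\spec H^0(Q,\O)\subset K$ be the zero locus of the elements of positive level. By \cite[8.8]{EGA2}, $K\setminus V$ is the $\C^*$-bundle $\spec_Q\bigoplus_{m\in\Z}\O(m\Theta)$ over $Q$. Let $K^\circ$ be its restriction to $Q^\circ$, and put $\Sigma=K\setminus K^\circ$.

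\begin{lemma}\label{cone}
The set $\Sigma$ is invariant for both gradings, it is contained in $K_0$, and $\dim\Sigma\leq s-n-1$. The morphism $t\colon K^\circ\to\A^1$ is smooth, and $H^i(Q^\circ,\O)$ is a direct summand of $H^i(K^\circ,\O)$.
\end{lemma}

\begin{proof}
The set $\Sigma$ is the union of $V$ and a $\C^*$-bundle over $Q\setminus Q^\circ\subset\Theta$. As $\dim V=\dim h(Q)$, the first sentence follows. Locally on $K^\circ$ we have $t=\xi\vartheta$, where $\xi$ is the invertible fiber coordinate and $\vartheta$ is an equation of $\Theta$. So $dt=\vartheta\,d\xi+\xi\,d\vartheta$ never vanishes. Finally, $H^i(K^\circ,\O)=\bigoplus_{m\in\Z}H^i(Q^\circ,\O(m\Theta))$.
\end{proof}

We will also need a case of Grothendieck's finiteness theorem \cite[Thm.~9.5.2]{BS13}.

\begin{theorem}\label{finiteness}
Let $Y$ be the spectrum of an equidimensional local ring essentially of finite type over $\C$. Let $Z\subset Y$ be closed of codimension at least $r$, and assume that $Y\setminus Z$ is Cohen--Macaulay. Then $H^i(Y\setminus Z,\O)=H^{i+1}_Z(Y,\O)$ is a finitely generated $\O(Y)$-module for $1\leq i\leq r-2$.
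\end{theorem}

\section{Smooth limits from completions and their cohomology}\label{s3}

Let $(Q,\Theta)$ be an $n$-regular completion of $\A^s$ with $n\geq 2$. Choose bihomogeneous generators $u_1,\ldots,u_M$ of the $\C[t]$-algebra $R$, with positive weights $w_1,\ldots,w_M$ and $M>s$. They embed $K$ in $\A^1\times\A^M$, and the origin $o$ belongs to $\Sigma$. Put
$$c=M-s,\qquad N=n+c.$$
Let $P$ be the vector space of tuples $f=(f_1,\ldots,f_M)$, where $f_j\in\C[x_0,\ldots,x_N]$ is a form of degree $2w_j$. Substituting $u_j=f_j(x)$ in the weighted homogeneous equations of $K$, we obtain a closed subscheme
$$\X=\{(x,t)\colon (t,f(x))\in K\}\subset\P^N\times\A^1.$$

\begin{proposition}\label{family}
For general $f\in P$ we have:
\begin{itemize}
\item[(1)] $(0,f(x))\notin\Sigma$ for every $x\neq 0$;
\item[(2)] $\X$ is smooth over a Zariski neighborhood $\D$ of $0\in\A^1$, with connected nonempty fibers of dimension $n$;
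\item[(3)] $X_t$ is a complete intersection for $t\in\D\setminus\{0\}$.
\end{itemize}
\end{proposition}

\begin{proof}
We regard $\Sigma\subset K_0$ as subschemes of $\A^M$. The evaluation map
$$e\colon P\times(\A^{N+1}\setminus 0)\to\A^M,\qquad e(f,x)=f(x),$$
is smooth, since it is linear and surjective in $f$ for each $x$. By Lemma \ref{cone}, $e^{-1}(\Sigma)$ has codimension at least $M-s+n+1=N+1$, and so dimension at most $\dim P$. It is invariant under scaling of $x$. Hence it does not dominate $P$, which proves (1).

The scheme $e^{-1}(K_0\setminus\Sigma)$ is nonsingular of pure codimension $c$. By generic smoothness and (1), $X_0$ is nonsingular of pure dimension $n$, or empty. At a point of $K^\circ$, the variety $K$ is locally defined by $c$ equations. So $\X$ is locally defined by $c$ equations along $X_0$, and the Jacobian criterion shows that $\X\to\A^1$ is smooth there. By properness, it is smooth of relative dimension $n$ over a neighborhood $\D$ of $0$.

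For $t\neq 0$, the map $\C[u_1,\ldots,u_M]\to\O(K_t)$ is a surjection of positively graded polynomial rings. Its kernel is generated by $c$ homogeneous elements. Thus $X_t$ is cut out by $c$ forms in $\P^{n+c}$. It is therefore nonempty and connected, and we get (3). By properness and smoothness, $X_0$ is also nonempty and connected.
\end{proof}

\begin{theorem}\label{transfer}
Let $\X\to\D$ be as in Proposition \ref{family}.
\begin{itemize}
\item[(1)] If $0<i<n$ and $H^i(Q^\circ,\O)\neq 0$, then $H^i(X_0,\O(k))\neq 0$ for some $k$.
\item[(2)] If $H^1(Q^\circ,\O)\neq 0$, then $h^0(X_0,\O(k))>h^0(X_t,\O(k))$ for some $k$ and all $t\neq 0$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $A$ be the local ring of $K\times\A^{N+1}$ at $(o,0)$. It is a domain of dimension $M+n+2$. Put $g_j=u_j-f_j(x)$ for $j\leq M$, and $g_{M+1}=t$. For $0\leq j\leq M+1$, define
$$Y_j=\spec A/(g_1,\ldots,g_j),\qquad Z_j=Y_j\cap(\Sigma\times\A^{N+1}),\qquad Y_j^\circ=Y_j\setminus Z_j.$$
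Then $Y_M$ and $Y_{M+1}$ are the germs at the origin of affine cones over $\X$ and $X_0$. By Proposition \ref{family} (1), both $Z_M$ and $Z_{M+1}$ consist of the closed point.

As $\dim Y_{M+1}=n+1$, Krull's principal ideal theorem shows that $Y_j$ has pure dimension $M+n+2-j$. The same theorem gives $\dim Z_j\leq M-j$ for $j\leq M$. So $Z_j$ has codimension at least $n+2$ in $Y_j$ for $j\leq M$. Since $Y_0^\circ$ is regular, each $Y_j^\circ$ is a local complete intersection. Hence it is Cohen--Macaulay, and $g_{j+1}$ is a nonzerodivisor on it. We obtain exact sequences
\begin{equation}\label{les}
H^i(Y_j^\circ,\O)\xrightarrow{\ g_{j+1}\ }H^i(Y_j^\circ,\O)\longrightarrow H^i(Y_{j+1}^\circ,\O),\qquad 0\leq j\leq M.
\end{equation}

Assume that $0<i<n$ and $H^i(Q^\circ,\O)\neq 0$. By Lemma \ref{cone}, the $R$-module $H^i(K^\circ,\O)$ is nonzero. It is graded by the sum of weight and level. For this grading, every proper homogeneous ideal of $R$ is contained in the ideal of $o$. Thus the module stays nonzero after localizing at $o$, and faithfully flat base change gives $H^i(Y_0^\circ,\O)\neq 0$.

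By Theorem \ref{finiteness}, the modules $H^i(Y_j^\circ,\O)$ are finitely generated for $j\leq M$. Nakayama's lemma and \eqref{les} now show, by induction, that $H^i(Y_j^\circ,\O)\neq 0$ for all $j\leq M+1$. The module $H^i(Y_{M+1}^\circ,\O)$ is a localization of $\bigoplus_kH^i(X_0,\O(k))$. This proves (1).

For (2), we use $H^1(Y_M^\circ,\O)\neq 0$. The locus $\{x=0\}$ has codimension $n+1\geq 2$ in the Cohen--Macaulay scheme $Y_M^\circ$. So this module injects into $H^1(Y_M\setminus\{x=0\},\O)$. Let $\X'$ be the restriction of $\X$ to $\spec\C[t]_{(t)}$. The last module is a localization of $\bigoplus_kH^1(\X',\O(k))$, and so $H^1(\X',\O(k))\neq 0$ for some $k$. This is a torsion $\C[t]_{(t)}$-module, because $X_t$ is a complete intersection of dimension at least $2$ for $t\neq 0$. Hence multiplication by $t$ has a nonzero kernel $T$ on it, and
$$0\to H^0(\X',\O(k))/t\to H^0(X_0,\O(k))\to T\to 0$$
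is exact. The module $H^0(\X',\O(k))$ is free of rank $h^0(X_t,\O(k))$ for $t\neq 0$. This proves (2).
\end{proof}

\section{The theta divisor for \texorpdfstring{$E_8$}{E8}-bundles on the projective line}\label{s4}

Let $G$ be the simple group of type $E_8$, and let $\g$ be its Lie algebra, of dimension $248$. We identify cocharacters with the root lattice, where roots have square $2$. The highest root $\theta$ has height $29$. Let $p_1,\ldots,p_8$ be homogeneous generators of $\C[\g]^G$. Their degrees are
$$(d_1,\ldots,d_8)=(2,8,12,14,18,20,24,30),\qquad \textstyle\sum_i d_i=128.$$

\begin{remark}\label{facts}
We use the following standard results.
\begin{itemize}
\item[(1)] An element $x\in\g$ is \emph{regular} if its centralizer has dimension $8$; otherwise this dimension is at least $10$. At a regular element, $dp_1,\ldots,dp_8$ are linearly independent. The regular nilpotent elements form one orbit, and their centralizers in $G$ are unipotent \cite{Ko63}.

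\item[(2)] Up to conjugation, a nilpotent $x$ has weight $-2$ for a cocharacter $\gamma$ which takes values in $\{0,1,2\}$ on the simple roots. We can choose $\gamma$ so that all these values are $2$ only when $x$ is regular. This is the Jacobson--Morozov--Dynkin theorem \cite[Ch.~3]{CM93}.

\item[(3)] The coefficient of $T^8$ in $\det(T-\ad x)$ is $\Delta(p_1(x),\ldots,p_8(x))$, where the \emph{discriminant} $\Delta$ is a reduced polynomial. It is nonzero exactly at the regular semisimple elements.

\item[(4)] The $G$-bundles on $\P^1$ are the bundles $E_\lambda$, indexed by the dominant cocharacters $\lambda$ \cite{Gr57}. We have $\ad E_\lambda=\O^8\oplus\bigoplus_\alpha\O(\alpha\cdot\lambda)$, where $\alpha$ runs over the roots. The stack $\Bun$ of $G$-bundles on $\P^1$ is smooth of dimension $-248$, and $E_\lambda$ defines a smooth locally closed stratum of codimension
$$c(\lambda)=h^1(\ad E_\lambda)=\sum_{\alpha\cdot\lambda\geq 2}(\alpha\cdot\lambda-1).$$
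\end{itemize}
\end{remark}

\begin{lemma}\label{fourteen}
We have $c(0)=0$, $c(\theta)=1$, and $c(\lambda)\geq 14$ for every other dominant $\lambda$.
\end{lemma}

\begin{proof}
There are $56$ roots $\alpha$ with $\alpha\cdot\theta=1$, and they form $28$ pairs $\{\alpha,\theta-\alpha\}$. If $\theta\cdot\lambda\geq 3$, then each pair contains a root with $\alpha\cdot\lambda\geq 2$, and so $c(\lambda)\geq 28$.

Assume that $\theta\cdot\lambda\leq 2$. Then $\alpha\cdot\lambda\in\{0,1,2\}$ for every positive root $\alpha$. Put $q=\lambda\cdot\lambda$. The Weyl group invariants of degrees $2$ and $4$ are multiples of $q$ and $q^2$. Evaluating at $\lambda=\theta$, we find
$$\sum_{\alpha>0}(\alpha\cdot\lambda)^2=30q,\qquad\sum_{\alpha>0}(\alpha\cdot\lambda)^4=18q^2.$$
The difference of these sums is $12c(\lambda)$, and so $c(\lambda)=q(3q-5)/2$. The integer $q$ is even, and $q\leq 2$ only for $\lambda=0,\theta$. For $q\geq 4$ we get $c(\lambda)\geq 14$.
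\end{proof}

\begin{corollary}\label{theta}
The nontrivial bundles form a reduced Cartier divisor $\Theta_G\subset\Bun$. The bundles $E_0$ and $E_\theta$ form an open substack $\Bun^\circ$, on which $\Theta_G$ is smooth.
\end{corollary}

\begin{proof}
The bundle $\ad E(-1)$ has Euler characteristic $0$, and it has a nonzero section exactly when $E$ is nontrivial. So the nontrivial bundles form the zero set of the canonical section of its inverse determinant of cohomology. This set has pure codimension $1$, and its reduced structure is Cartier because $\Bun$ is smooth. By Lemma \ref{fourteen}, $\Bun^\circ$ is defined by the open condition $h^1(\ad E)\leq 1$. On it, $\Theta_G$ is the stratum of $E_\theta$.
\end{proof}

The next lemma describes the condition that we will impose at $\infty\in\P^1$.

\begin{lemma}\label{jets}
Let $J\subset\g\times\g$ be the scheme defined by
$$p_1(x)=\cdots=p_8(x)=0,\qquad (dp_8)_x(y)=1.$$
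If $(x,y)\in J$, then $x$ is regular nilpotent. The scheme $J$ is nonempty, nonsingular and irreducible of codimension $9$.
\end{lemma}

\begin{proof}
The element $x$ is nilpotent. Let $\gamma$ be as in Remark \ref{facts} (2). For $\sigma\in\C^*$, the map $\sigma^2\Ad\gamma(\sigma)$ fixes $x$ and multiplies $p_8$ by $\sigma^{60}$. So $(dp_8)_x$ vanishes on every weight space of $\gamma$ except possibly that of weight $58$. Since $\theta$ has height $29$, this weight occurs only if $\gamma$ takes the value $2$ on all simple roots. Thus $x$ is regular. By Remark \ref{facts} (1), $J$ is a bundle of affine hyperplanes over the regular nilpotent orbit.
\end{proof}

\section{A completion of affine space by Higgs bundles}\label{s5}

Fix $\ell=24$. A \emph{Higgs bundle} is a pair $(E,\phi)$, where $E$ is a $G$-bundle on $\P^1$ and $\phi\in H^0(\ad E(\ell))$. The \emph{Hitchin map} is
$$h(E,\phi)=(p_1(\phi),\ldots,p_8(\phi))\in\bigoplus_iH^0(\P^1,\O(d_i\ell)).$$
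We write sections of $\O(d)$ as polynomials of degree at most $d$ in a coordinate $z$.

\begin{remark}\label{factsHiggs}
We need two results on Higgs bundles.
\begin{itemize}
\item[(1)] Stability is tested on the reductions of $E$ to proper parabolic subgroups whose twisted adjoint bundle contains $\phi$. Stable Higgs bundles have finite automorphism groups. The stack of semistable Higgs bundles has a quasi-projective good moduli space, on which $h$ is projective. See \cite[Sect.~2.8]{Sc08}, and also \cite{Fa93}.

\item[(2)] For each $a$ in the target of $h$, there is a smooth commutative group scheme $J_a$ over $\P^1$ with Lie algebra $\bigoplus_i\O(-(d_i-1)\ell)$. The Higgs bundles with $h(E,\phi)=a$ and $\phi$ regular at every point form a nonempty stack, which is a torsor under the stack of $J_a$-torsors. See \cite{DG02} and \cite[Sects.~4.3, 4.13]{Ng10}.
\end{itemize}
\end{remark}

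\begin{definition}
Let $B$ be the affine space of tuples of polynomials $a=(a_1,\ldots,a_8)$ such that $\deg a_i\leq d_i\ell-1$ for all $i$, and $a_8$ is monic of degree $30\ell-1$. Let $Q'$ be the stack of Higgs bundles with $h(E,\phi)\in B$, and let $\beta\colon Q'\to\Bun$ be the map that forgets $\phi$. We put
$$s=248\ell-9,\qquad g=120\ell-8,$$
so that $\dim B=128\ell-1=s-g$.
\end{definition}

Trivialize $E$ near $\infty$, and write $\phi=xz^\ell+yz^{\ell-1}+\cdots$. Then the equations $h(E,\phi)\in B$ are exactly the equations $(x,y)\in J$ of Lemma \ref{jets}.

\begin{lemma}\label{stable}
The stack $Q'$ is a scheme, and $h\colon Q'\to B$ is projective.
\end{lemma}

\begin{proof}
Let $(E,\phi)\in Q'$. Suppose that $\phi$ is compatible with a reduction of $E$ to a proper parabolic subgroup. In a suitable trivialization near $\infty$, the field $\phi$ takes values in the parabolic subalgebra. Its projection to a Levi subalgebra has the same invariants. By Lemma \ref{jets}, this Levi subalgebra contains a regular nilpotent element of $\g$. That element is centralized by a nontrivial torus, contrary to Remark \ref{facts} (1). Hence there are no such reductions, and $(E,\phi)$ is stable.

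An automorphism of $(E,\phi)$ therefore has finite order. At $\infty$ it centralizes a regular nilpotent element, and so it is unipotent there. Its eigenvalues on $\ad E$ are constant on $\P^1$, hence all equal to $1$. As $G$ has trivial center, the automorphism is trivial. Thus $Q'$ coincides with the preimage of $B$ in the moduli space of Remark \ref{factsHiggs} (1).
\end{proof}

\begin{lemma}\label{strata}
The open set $Q^\circ=\beta^{-1}(\Bun^\circ)$ is nonsingular and irreducible of dimension $s$. The divisor $\beta^*\Theta_G$ on $Q^\circ$ is nonsingular and irreducible. Moreover, $\dim(Q'\setminus Q^\circ)\leq s-14$.
\end{lemma}

\begin{proof}
Let $\Bun'\supset\Bun^\circ$ be the open substack where $H^1(\ad E(\ell-2))=0$. It consists of the $E_\lambda$ with $\theta\cdot\lambda\leq\ell-1$. Over $\Bun'$, the spaces $H^0(\ad E(\ell))$ form a vector bundle of rank $248(\ell+1)$, and the linear map $\phi\mapsto(x,y)$ is surjective. By Lemma \ref{jets}, $\beta$ is smooth over $\Bun'$, with nonempty irreducible fibers of dimension $248(\ell+1)-9$. So $\beta^{-1}(\Bun')$ is nonsingular of dimension $s$. In it, the preimage of the stratum of $E_\lambda$ is irreducible of codimension $c(\lambda)$. Together with Corollary \ref{theta}, this proves the first two claims. By Lemma \ref{fourteen}, it also proves the last claim over $\Bun'$.

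Now let $\theta\cdot\lambda\geq\ell$ and $E=E_\lambda$. The preimage of this stratum has dimension at most
$$h^0(\ad E(\ell))-h^0(\ad E)=248\ell-\big(h^1(\ad E)-h^1(\ad E(\ell))\big).$$
Each summand of $\ad E$ makes a nonnegative contribution to the difference in parentheses, and $\O(-\theta\cdot\lambda)$ contributes at least $\ell-1$. So the dimension is at most $247\ell+1=s-14$. Only finitely many $\lambda$ occur, since $Q'$ is of finite type.
\end{proof}

Let $Q$ be the normalization of the closure of $Q^\circ$ in $Q'$. It contains $Q^\circ$ and is projective over $B$. Let $\Theta$ be the pull-back of $\Theta_G$ to $Q$.

\begin{theorem}\label{higgs}
The pair $(Q,\Theta)$ is a completion of $\A^s$. With the open set $Q^\circ$, it is $n$-regular for every $n\leq 12$. Moreover, $H^i(Q^\circ,\O)\neq 0$ for $1\leq i\leq 12$.
\end{theorem}

\begin{proof}
We proceed in five steps.

\medskip
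\textbf{(1)} \emph{The action.} Let $\sigma\in\C^*$ act on Higgs bundles by pulling back under $z\mapsto\sigma^{-30}z$ and then multiplying the Higgs field by $\sigma^{30\ell-1}$. This replaces $a_i(z)$ by $\sigma^{d_i(30\ell-1)}a_i(\sigma^{-30}z)$, and so it preserves $B$. It also preserves the isomorphism class of $E$. We obtain an action on $Q$ that leaves $Q^\circ$ and $\Theta$ invariant.

\medskip
\textbf{(2)} \emph{The complement of $\Theta$.} The points of $U=Q\setminus\Theta$ are the $G$-orbits of polynomials $\phi=\sum_{j=0}^\ell\phi_jz^j\in\g[z]$ with $(\phi_\ell,\phi_{\ell-1})\in J$. Let $\g=\bigoplus_{m=-29}^{29}\g_m$ be the grading by height, given by a cocharacter $\rho$. Fix a regular nilpotent $\nu\in\g_{-1}$. As in Lemma \ref{jets}, the nonzero form $(dp_8)_\nu$ vanishes on $\g_m$ for $m\neq 29$. Let $\eta$ be the vector in the line $\g_{29}$ with $(dp_8)_\nu(\eta)=1$. Every point of $U$ has a representative
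$$\phi=\nu z^\ell+\eta z^{\ell-1}+\big(\text{terms in }\g_mz^j\text{ with }30j+m<30\ell-1\big).$$
After conjugation by $\rho(\sigma^{-1})$, the action of $\sigma$ multiplies $\g_mz^j$ by $\sigma^{30\ell-1-30j-m}$. Hence every point of $U$ tends to the point $\psi=\nu z^\ell+\eta z^{\ell-1}$ as $\sigma\to 0$.

By Sumihiro's theorem, the fixed point $\psi$ has an invariant affine neighborhood in $U$. This neighborhood meets every orbit, and so it equals $U$. Thus $\O(U)$ is positively graded. It is regular at the vertex $\psi$ by Lemma \ref{strata}. Therefore it is a polynomial ring in $s$ variables of positive weight.

\medskip
\textbf{(3)} \emph{Ampleness and regularity.} By Lemma \ref{strata}, $\Theta$ is a prime divisor, and by (2) it generates the class group of $Q$. So an $h$-ample line bundle has the form $\O(m\Theta)$. Every component of a fiber of $h\colon Q\to B$ has dimension at least $s-\dim B=g$. Take an irreducible complete curve in a fiber through a point of $U$. It is not contained in $\Theta$, and it has positive degree on $\O(m\Theta)$. Thus $m>0$, and $\Theta$ is $h$-ample.

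We have shown that $(Q,\Theta)$ is a completion. Since $g\geq 13$ and $Q\setminus Q^\circ$ has codimension at least $14$, it is $n$-regular for $n\leq 12$.

\medskip
\textbf{(4)} \emph{The general fiber of $Q'\to B$.} The map $B\times\A^1\to\A^8$, $(a,z)\mapsto a(z)$, is smooth, because the constant terms of the $a_i$ are arbitrary. As $\Delta$ is reduced, Bertini's theorem shows that the polynomial $\Delta(a(z))$ has only simple zeros for general $a\in B$.

Let $(E,\phi)$ lie over such an $a$. The function $\Delta(p_1(x),\ldots,p_8(x))$ on $\g$ is a sum of $240\times 240$ minors of $\ad x$. At a nonregular element, $\ad x$ has rank at most $238$, so this function vanishes there to order at least $2$. It follows that $\phi$ is regular at every point of $\A^1$. It is regular at $\infty$ by Lemma \ref{jets}.

By Remark \ref{factsHiggs} (2), the fiber $Q'_a$ is then a torsor under a smooth commutative group of dimension
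$$\sum_i\big((d_i-1)\ell-1\big)=120\ell-8=g.$$
This fiber is a projective scheme by Lemma \ref{stable}. Hence it is a nonempty disjoint union of abelian varieties of dimension $g$.

\medskip
\textbf{(5)} \emph{Cohomology.} Choose a nonempty principal open set $B'\subset B$ over which (4) holds, $Q'$ is flat, and the sheaves $R^ih_*\O_{Q'}$ commute with base change. Let $W\subset Q'$ be its preimage. It is nonsingular of pure dimension $s$, and
$$H^i(W,\O)=H^0(B',R^ih_*\O_W)\neq 0\qquad\text{for }0\leq i\leq g.$$
By Lemma \ref{strata}, $W\setminus Q^\circ$ has codimension at least $14$ in $W$. So $H^i(W,\O)=H^i(W\cap Q^\circ,\O)$ for $i\leq 12$. This last module is a localization of the $\O(B)$-module $H^i(Q^\circ,\O)$, which is therefore nonzero.
\end{proof}

\section{Smooth limits can have intermediate cohomology}\label{s6}

\begin{theorem}\label{main}
For each $2\leq n\leq 12$ there is a smooth family $\X\subset\P^N\times\D$ of $n$-dimensional varieties, with $X_t$ a complete intersection for $t\neq 0$, such that
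$$\bigoplus_kH^i(X_0,\O(k))\neq 0\qquad\text{for every }0<i<n,$$
and $h^0(X_0,\O(k))>h^0(X_t,\O(k))$ for some $k$ and all $t\neq 0$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{family} and Theorem \ref{transfer} to the completion of Theorem \ref{higgs}.
\end{proof}

\begin{corollary}\label{cox}
Let $3\leq n\leq 12$. Then $\Pic X_0=\Z\cdot\O(1)$, and the Cox ring $S=\bigoplus_kH^0(X_0,\O(k))$ is factorial of dimension $n+1$ and depth $2$. The variety $X_0$ is not isomorphic to a weighted complete intersection in the sense of Mori.
\end{corollary}

\begin{proof}
By the Lefschetz theorem for $X_t$ and the smoothness of the family, $H^2(X_0,\Z)$ is generated by $c_1(\O(1))$, and $H^1(\O_{X_0})=H^2(\O_{X_0})=0$. So $\O(1)$ generates $\Pic X_0$. The ring $S$ is normal with class group $\Pic X_0/\Z\cdot\O(1)=0$. At its irrelevant ideal $\mathfrak m$, we have $H^2_{\mathfrak m}(S)=\bigoplus_kH^1(X_0,\O(k))\neq 0$. Thus $S$ has depth $2$.

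On a weighted complete intersection of dimension at least $3$, the Picard group is generated by $\O(1)$, and $H^1(\O(k))=0$ for all $k$ \cite[Sect.~3]{Mo75}. Since $X_0$ carries a line bundle with nonzero $H^1$, it is not of this form.
\end{proof}

\begin{remark}
Write $K_{X_0}=\O(\kappa)$. As noted in Section \ref{s1}, the intermediate cohomology occurs only for $0<k<\kappa$. So these limits have ample canonical class. Their plurigenera agree with those of the nearby complete intersections, and the jump in Theorem \ref{main} takes place at a fractional multiple of $K_{X_0}$.
\end{remark}

\begin{remark}
The bound $n\leq 12$ comes from the stratum with $\lambda\cdot\lambda=4$ in Lemma \ref{fourteen}, which has codimension $14$. Increasing $\ell$ does not change this. Theorem \ref{transfer} holds in every dimension, so an $n$-regular completion with $H^1(Q^\circ,\O)\neq 0$ and $n\geq 13$ would extend the negative answer to Question \ref{question} to dimension $n$. We do not know such a completion.
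\end{remark}

\begin{thebibliography}{BBMY}

\bibitem[Be90]{Be90} A. Beauville, \emph{Jacobiennes des courbes spectrales et syst\`emes hamiltoniens compl\`etement int\'egrables}, Acta Math. 164 (1990), 211--235.

\bibitem[BBMY]{BBMY} R. Bezrukavnikov, P. Boixeda Alvarez, M. McBreen, Z. Yun, \emph{Non-abelian Hodge moduli spaces and homogeneous affine Springer fibers}, arXiv preprint (2022).

\bibitem[BS13]{BS13} M. Brodmann, R. Sharp, \emph{Local cohomology}, 2nd ed., Cambridge University Press, 2013.

\bibitem[CL19]{CL19} F. Catanese, Y. Lee, \emph{Deformation of a generically finite map to a hypersurface embedding}, J. Math. Pures Appl. 125 (2019), 175--188.

\bibitem[CM93]{CM93} D. Collingwood, W. McGovern, \emph{Nilpotent orbits in semisimple Lie algebras}, Van Nostrand Reinhold, 1993.

\bibitem[CR02]{CR02} A. Corti, M. Reid, \emph{Weighted Grassmannians}, in Algebraic geometry, de Gruyter, 2002; arXiv:math/0206011.

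\bibitem[DLT]{DLT} K. DeVleming, J. Li, S. Torres, \emph{Weighted projective degenerations of $\P^n$}, arXiv:2606.21660.

\bibitem[DS]{DS} K. DeVleming, D. Stapleton, \emph{Smooth limits of plane curves of prime degree and Markov numbers}, arXiv:2208.10595.

\bibitem[DG02]{DG02} R. Donagi, D. Gaitsgory, \emph{The gerbe of Higgs bundles}, Transform. Groups 7 (2002), 109--153.

\bibitem[EH99]{EH99} Ph. Ellia, R. Hartshorne, \emph{Smooth specializations of space curves: questions and examples}, in Commutative algebra and algebraic geometry (Ferrara), Dekker, 1999, 53--79.

\bibitem[Fa93]{Fa93} G. Faltings, \emph{Stable $G$-bundles and projective connections}, J. Algebraic Geom. 2 (1993), 507--568.

\bibitem[Gr57]{Gr57} A. Grothendieck, \emph{Sur la classification des fibr\'es holomorphes sur la sph\`ere de Riemann}, Amer. J. Math. 79 (1957), 121--138.

\bibitem[EGA2]{EGA2} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique II}, Publ. Math. IH\'ES 8 (1961).

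\bibitem[Ho75]{Ho75} E. Horikawa, \emph{On deformations of quintic surfaces}, Invent. Math. 31 (1975), 43--85.

\bibitem[Ko63]{Ko63} B. Kostant, \emph{Lie group representations on polynomial rings}, Amer. J. Math. 85 (1963), 327--404.

\bibitem[Ku12]{Ku12} S. Kumar, \emph{An approach towards the Koll\'ar--Peskine problem via the instanton moduli space}, Proc. Sympos. Pure Math. 86, Amer. Math. Soc., 2012.

\bibitem[MK91]{MK91} N. Mohan Kumar, \emph{Smooth degeneration of complete intersection curves in positive characteristic}, Invent. Math. 104 (1991), 313--319.

\bibitem[Mo75]{Mo75} S. Mori, \emph{On a generalization of complete intersections}, J. Math. Kyoto Univ. 15 (1975), 619--646.

\bibitem[Mu84]{Mu84} D. Mumford, \emph{Tata lectures on theta II}, Birkh\"auser, 1984.

\bibitem[Ng10]{Ng10} B. C. Ng\^o, \emph{Le lemme fondamental pour les alg\`ebres de Lie}, Publ. Math. IH\'ES 111 (2010), 1--169.

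\bibitem[OS20]{OS20} J. C. Ottem, S. Schreieder, \emph{On deformations of quintic and septic hypersurfaces}, J. Math. Pures Appl. 135 (2020), 140--158.

\bibitem[Pi78]{Pi78} H. Pinkham, \emph{Deformations of normal surface singularities with $\C^*$ action}, Math. Ann. 232 (1978), 65--84.

\bibitem[Sc08]{Sc08} A. Schmitt, \emph{Geometric invariant theory and decorated principal bundles}, European Mathematical Society, 2008.

\bibitem[SSW08]{SSW08} A. Stipsicz, Z. Szab\'o, J. Wahl, \emph{Rational blowdowns and smoothings of surface singularities}, J. Topol. 1 (2008), 477--517.

\end{thebibliography}

\end{document}
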